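\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\J{\mathcal J}
\def\FL{\mathcal FL^1}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\bf Global large deviations principle for the KdV equation\\ with bounded Gaussian data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Korteweg--de Vries equation on the torus with a stationary Gaussian initial datum of size $\eps$. Berforini D'Aquino and Grande proved a large deviations principle for the height of the solution, for very regular data and for times polynomial in $1/\eps$. We prove that this principle holds uniformly over all real times, and that it does so if and only if the initial datum is almost surely bounded. The result covers every threshold $\eps\ll a\ll1$, and follows from a large deviations principle for the whole profile in the uniform norm. For thresholds of order one we show that the Gaussian rate is false. When the Fourier amplitudes are positive and summable, we determine the nonlinear rate that replaces it, again uniformly in time.
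\end{abstract}

\tableofcontents

\section{Introduction}

Even a calm random sea occasionally produces a crest far higher than its typical waves. Dematteis, Grafke and Vanden-Eijnden \cite{DGV} proposed to describe such rogue waves by large deviations theory. One puts a Gaussian law on the initial data of a dispersive equation, and asks for the exponential cost of a high crest at a later time and for the cheapest way to produce it. The law is not invariant, so the problem becomes harder as the time grows and as the data get rougher.

Garrido, Grande, Kurianski and Staffilani \cite{GGKS} carried out this program for the cubic NLS equation with exponentially decaying Fourier amplitudes, and asked for the optimal decay condition. For the same equation, Liang and Wang \cite{LW} treated summable amplitudes, and Fan and Ye \cite{FY} treated amplitudes $\langle k\rangle^{-\alpha}$ with $\alpha>1/2$. The beating NLS equation and gravity water waves were studied in \cite{G} and \cite{BGMS}. All these results are confined to time intervals determined by the size $\eps$ of the data. For quasi-periodic data, see \cite{XL}.

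The closest work to ours is that of Berforini D'Aquino and Grande \cite{BG}, who reached the times $|t|\le\eps^{-n}$ for the KdV equation, for any $n$, with a Sobolev regularity that grows like $n^2$. Here we remove the restriction on time, and replace the regularity assumption by a condition that is necessary as well as sufficient.

\subsection{Main results}

We study
\begin{equation}\label{kdv}
u_t+u_{xxx}+uu_x=0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
whose Hamiltonian is $H(u)=\frac12\int_\T(u_x^2-\frac13u^3)\,dx$. It defines a global, norm-preserving flow $S_t$ on the space $L^2$ of real square-integrable functions with zero mean. Let
\begin{equation}\label{data}
X(x)=\sum_{k\ne0}c_k\eta_ke^{ikx},\qquad c_{-k}=c_k\ge0,\qquad 0<\Sigma:=\sum_{k\in\N}c_k^2<\infty,
\end{equation}
where $(\eta_k)_{k\in\N}$ are independent standard complex Gaussians, $\E|\eta_k|^2=1$, and $\eta_{-k}=\overline{\eta_k}$. We write $u^\eps(t)=S_t(\eps X)$. Our hypothesis is
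\begin{equation}\label{B}\tag{B}
X\in L^\infty(\T)\quad\text{almost surely},
\end{equation}
and we consider thresholds $a=a(\eps)$ such that
\begin{equation}\label{range}
a\to0\quad\text{and}\quad a/\eps\to\infty\qquad\text{as }\eps\to0^+.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{range}. Then
\begin{equation}\label{ldp}
\lim_{\eps\to0^+}\ \sup_{t\in\R}\ \left|\frac{\eps^2}{a^2}\log\P\Big(\sup_{x\in\T}u^\eps(t,x)\ge a\Big)+\frac1{4\Sigma}\right|=0
\end{equation}
if and only if \eqref{B} holds.
\end{theorem}

Some comments are in order.
\begin{itemize}
\item[1.] {\sc Timescales}: For $a=\lambda\eps^{1-\delta}$ with $\delta\in(0,1)$, \eqref{ldp} is the conclusion of \cite[Theorem 1.1]{BG}, with $t\in\R$ in place of $|t|\le\eps^{-n}$.

\item[2.] {\sc Regularity}: The sharper form \cite[Theorem 4.1]{BG} of that result assumes $\sum k^{2s}c_k^2<\infty$ with $s\ge12\lceil7n/(1-\delta)\rceil^2$. By contrast, \eqref{B} holds for $c_k=k^{-\alpha}$ whenever $\alpha>1/2$. It also holds for $c_k=k^{-1/2}\log^{-p}(k+1)$ with $p>1$, see \cite{Kahane,MP}. In the latter case the data belong to no $H^s$ with $s>0$. We need no monotonicity and no lower bound on the $c_k$.

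\item[3.] {\sc Amplitudes}: The condition $a/\eps\to\infty$ only says that the event is rare. The condition $a\to0$ cannot be dropped, by Theorem \ref{critical} below.
\end{itemize}

Theorem \ref{main} follows from a statement about the whole profile. For $h\in C(\T)$ with zero mean let
\[
\J(h)=\sum_{k\in\N}\frac{|h_k|^2}{c_k^2}\in[0,\infty]\qquad(0/0=0),
\]
and let $\J(h)=\infty$ if the mean is not zero.

\begin{theorem}[Global LDP for the profile]\label{profile}
Assume \eqref{B} and \eqref{range}. For every closed set $\mathcal C$ and every open set $\mathcal O$ in $C(\T)$,
\begin{align}
\limsup_{\eps\to0^+}\ \sup_{t\in\R}\ \frac{\eps^2}{a^2}\log\P\big(a^{-1}u^\eps(t)\in\mathcal C\big)&\le-\inf_{\mathcal C}\J,\label{upper}\\
\liminf_{\eps\to0^+}\ \inf_{t\in\R}\ \frac{\eps^2}{a^2}\log\P\big(a^{-1}u^\eps(t)\in\mathcal O\big)&\ge-\inf_{\mathcal O}\J.\label{lower}
\end{align}
\end{theorem}

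It was shown in \cite[Theorem 1.2]{BG} that, on polynomial timescales, synchronizing the phases does not change the exponential cost of an extreme wave. Theorem \ref{profile} shows that at all times almost every extreme wave is synchronized. Its shape is the normalized covariance
\[
h^*(x)=\frac1\Sigma\sum_{k\in\N}c_k^2\cos kx,
\]
as in the classical case of Gaussian processes \cite{Lindgren}.

\begin{cor}[Dispersive focusing]\label{focusing}
Assume \eqref{B} and \eqref{range}. For every $\gamma>0$,
\[
\lim_{\eps\to0^+}\ \inf_{t\in\R}\ \P\Big(\min_{y\in\T}\norm{a^{-1}u^\eps(t)-h^*(\cdot-y)}_{L^\infty}<\gamma\ \Big|\ \sup_xu^\eps(t,x)\ge a\Big)=1.
\]
\end{cor}

The next result says exactly when the supremum over time may be moved inside the probability. It also shows that, for non-summable amplitudes, Theorem \ref{main} cannot come from a bound valid along whole trajectories.

\begin{theorem}\label{alltimes}
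If $\sum c_k<\infty$ and \eqref{range} holds, then
\[
\lim_{\eps\to0^+}\frac{\eps^2}{a^2}\log\P\Big(\sup_{t\in\R}\sup_{x\in\T}u^\eps(t,x)\ge a\Big)=-\frac1{4\Sigma}.
\]
If $\sum c_k=\infty$, then $\sup_t\sup_xu^\eps(t,x)=\infty$ almost surely, for every $\eps>0$.
\end{theorem}

Finally we consider a fixed threshold $a=\lambda$, that is, $\delta=1$. Let $\mathrm{Iso}(h)$ be the invariant torus through $h$, namely the set of functions with the same KdV actions as $h$. Put
\[
J_t(\lambda)=\inf\big\{\J(h):\ \sup_xS_th\ge\lambda\big\},\qquad
J_\infty(\lambda)=\inf\big\{\J(h):\ \sup_{g\in\mathrm{Iso}(h)}\sup_xg\ge\lambda\big\}.
\]

\begin{theorem}[Thresholds of order one]\label{critical}
{\rm(i)} Assume \eqref{B}. There are $t_*\in\R$ and $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$,
\[
\liminf_{\eps\to0^+}\eps^2\log\P\Big(\sup_xu^\eps(t_*,x)\ge\lambda\Big)>-\frac{\lambda^2}{4\Sigma}.
\]
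{\rm(ii)} Assume that $\sum c_k<\infty$ and that $c_k>0$ for all $k$. For every $\lambda>0$,
\[
\lim_{\eps\to0^+}\ \sup_{t\in\R}\ \Big|\eps^2\log\P\Big(\sup_xu^\eps(t,x)\ge\lambda\Big)+J_t(\lambda)\Big|=0,
\qquad\lim_{|t|\to\infty}J_t(\lambda)=J_\infty(\lambda).
\]
\end{theorem}

We do not claim that the hypotheses of (ii) are optimal, and we do not treat thresholds $a\to\infty$.

\subsection{Ideas of the proof}

We work in the Birkhoff coordinates of Kappeler and P\"oschel \cite{KP}, which were suggested in \cite{BG} as a way to lower the regularity. By a theorem of Kappeler, Schaad and Topalov \cite{KST}, a small solution with datum $u$ stays for all times within $O(\norm u_{L^2}^2)$ in $H^1$ of
\begin{equation}\label{Ut}
U_tu=2\Re\sum_{n\in\N}e^{it\omega_n(u)}u_ne^{inx},\qquad \omega_n(u)\approx n^3-\frac{|u_n|^2}{6n}.
\end{equation}
The frequencies $\omega_n(u)$ depend on all the initial phases, and large times amplify this dependence without bound. This causes two difficulties.

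\paragraph{Synchronizing the low modes.} The lower bound in \cite{BG}, which adapts \cite{BGMS}, uses a neighborhood of a random fixed point whose size decays like $1/t$. We use instead that finitely many frequencies can replace the corresponding moduli as coordinates. In these coordinates the evolution is a shear. Hence the set of data that are synchronized at time $t$ has a volume bounded below independently of $t$.

\paragraph{Keeping the high modes unsynchronized.} If $\sum c_k=\infty$, the series \eqref{Ut} is bounded only thanks to cancellations, and we must show that they survive at each time. This is the main difficulty. We condition each $u_n$ to lie in a two-point set, chosen so that $u_ne^{-it|u_n|^2/6n}$ has conditional mean zero. The two points are at distance $O(n/|tu_n|)$, and this factor $1/|t|$ cancels the amplification by $t$. On suitable blocks of modes the remaining part of the phases is then essentially constant, which restores independence. The argument needs a Lipschitz bound in $H^{-2}$ for the coupling between frequencies, proved in Section \ref{sec:birk}. The blocks are summed using Fernique's entropy condition.

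\subsection{Notation}

We write $\N=\{1,2,\dots\}$. A real function $u=\sum_{k\ne0}u_ke^{ikx}$ is identified with the sequence $(u_k)_{k\in\N}$. The space $H^s$ consists of such functions, with $\norm u_s^2=\sum_{k\in\N}k^{2s}|u_k|^2$, and $\norm u=\norm u_0$. The space $\FL$ has the norm $\sum_{k\in\N}|u_k|$, so that $H^1\subset\FL\subset C(\T)$. For $F\subset\N$, $\Pi_F$ is the projection on the modes with $|k|\in F$. Suprema in $x$ are essential suprema. In Sections \ref{sec:birk} and \ref{sec:high}, $C$ denotes absolute constants.

\section{Birkhoff coordinates and frequencies}\label{sec:birk}

\subsection{Preliminaries}

The substitution $q(\tau,y)=-\frac{2\pi^2}3u(8\pi^3\tau,2\pi y)$ turns \eqref{kdv} into $q_\tau=-q_{yyy}+6qq_y$ on $\R/\Z$, which is the form used in our references. We state the known results in our variables, after composing the Birkhoff map with the inverse of its differential at the origin.

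\begin{theorem}[\cite{KP,KST,KT}]\label{birkhoff}
There is a real analytic diffeomorphism $\Phi=\mathrm{Id}+B$ of $L^2$ with the following properties.
\begin{itemize}
\item[(a)] $B:L^2\to H^1$ is real analytic and bounded on bounded sets, with $B(0)=0$ and $dB(0)=0$.
\item[(b)] $\Phi$ preserves the symplectic form $\int_\T(\partial_x^{-1}v)w\,dx$.
\item[(c)] On $H^1$, $H$ is an analytic function of the actions $I_n=|\Phi_n(u)|^2/(9n)$. The frequencies $\omega_n=\frac1{18\pi}\partial H/\partial I_n$ extend to $L^2$, the map $u\mapsto(\omega_n(u)-n^3)_n$ is real analytic from $L^2$ to $\ell^\infty$, and
\[
\Phi_n(S_tu)=e^{it\omega_n(u)}\Phi_n(u).
\]
\end{itemize}
\end{theorem}

Part (a) is \cite[Theorem 1.4]{KST}; a local version is due to Kuksin and Perelman \cite{KuP}. The extension of the frequencies is from \cite{KT} and is recalled in \cite[Section 1]{KMMT}.

A function with finitely many nonzero actions is called finite-gap. These functions are smooth and dense in $L^2$. We need the Marchenko--Ostrovskii description of their spectrum.

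\begin{theorem}[\cite{MO}, {\cite[Section 2]{KK}}]\label{comb}
Let $u$ be finite-gap, and let $\Delta$ be the discriminant of $-4\partial_x^2-\frac23u$. There is an even holomorphic function $E(\kappa)$ with $\Delta(E(\kappa))=2\cos\pi\kappa$, defined outside the slits $\pm l+i[-\mathfrak h_l,\mathfrak h_l]$, where $l\in\N$ runs over the open spectral gaps $g_l$. It has the following properties.
\begin{itemize}
\item[(a)] $E(\bar\kappa)=\overline{E(\kappa)}$, and $E$ has real continuous boundary values on both sides of each slit. Moreover $\max_l\mathfrak h_l\to0$ as $\norm u\to0$.
\item[(b)] Near the slit at $l$, $E$ maps the complement of the slit conformally to the complement of $\overline{g_l}$. On $g_l$ its inverse has boundary values $\kappa(E\pm i0)=l\pm iv(E)$, with $0\le v\le\mathfrak h_l$, and $I_l=\frac1\pi\int_{g_l}v\,dE$.
\item[(c)] As $\kappa\to\infty$, $\ E(\kappa)=\kappa^2+\frac29\norm u^2\kappa^{-2}+\frac1{9\pi}H(u)\kappa^{-4}+O(\kappa^{-6})$.
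\end{itemize}
\end{theorem}

In the notation of \cite{KK}, $k=\pi\kappa$ and $z^2-q_0=\pi^2E$. The actions there are $2\pi^3I_l$ and the Hamiltonian is $\frac89\pi^5H$. Part (c) is the inverse of the expansion of $k^2$ in \cite[Section 2.3]{KK}.

From now on $r_0\in(0,1)$ is a sufficiently small absolute constant.

\begin{lemma}\label{smoothing}
If $\norm u,\norm{u'}\le r\le r_0$, then $\norm{B(u)}_1\le Cr^2$ and
\begin{gather}
\norm{B(u)-B(u')}_{s+1}\le Cr\norm{u-u'}_s\qquad(s=0,-1,-2),\label{Blip}\\
\sup_{t\in\R}\norm{S_tu-U_tu}_1\le Cr^2.\label{approx}
\end{gather}
\end{lemma}

\begin{proof}
Let $T=d\Phi(u)$. By Theorem \ref{birkhoff}(a), both $T-1$ and $T^{-1}-1=-(T-1)T^{-1}$ map $L^2$ to $H^1$ with norm at most $Cr$. By (b),
\[
\Big|\int_\T\big(\partial_x^{-1}(T-1)v\big)\,w\,dx\Big|=\Big|\int_\T(\partial_x^{-1}v)\,(T^{-1}-1)w\,dx\Big|\le Cr\norm v_{-2}\norm w.
\]
So $dB(u)=T-1$ also maps $H^{-2}$ to $H^{-1}$ with norm at most $Cr$, and by interpolation $H^{-1}$ to $L^2$. Integrating along segments gives \eqref{Blip} and the bound on $B(u)$. Finally (c) gives
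\begin{equation}\label{identity}
(S_tu-U_tu)_n=e^{it\omega_n(u)}B_n(u)-B_n(S_tu),
\end{equation}
and \eqref{approx} follows because $\norm{S_tu}=\norm u$.
\end{proof}

\subsection{The coupling between frequencies}

\begin{theorem}\label{freq}
Define $R_n$ by $\omega_n(u)=n^3-\frac1{6n}\big(|\Phi_n(u)|^2+R_n(u)\big)$. Then $R_n(0)=0$ and, for $\norm u,\norm{u'}\le r\le r_0$,
\[
\sup_{n\in\N}|R_n(u)-R_n(u')|\le Cr^3\norm{u-u'}_{-2}.
\]
\end{theorem}

The idea of reading the nonlinear part of $H$ off the quasimomentum comes from \cite{KK,KMMT}, and asymptotics of the frequencies are proved in \cite{KM}. What matters for us is the weak norm on the right-hand side. We obtain it from a quadratic equation for the principal parts of $E$.

\begin{proof}
{\sc Step 1: Two bilinear maps.} For a Laurent series $g=\sum_j[g]_jw^j$, let $P_-g$ be its principal part and let $\norm g_*=\sum_j4^{-j}|[g]_j|$. This norm is submultiplicative. For $s=\pm1$, let $Y_s$ be the space of sequences $f=(f_l)_{l\in\N}$ of odd Laurent series with only negative powers, with norm $|f|_s=\sum_ll^s\norm{f_l}_*$. For scalar sequences let $|\xi|_s=\sum_ll^s|\xi_l|$. Put $f_{-l}=-f_l$ and
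\[
b_l[f](w)=\text{the odd part in $w$ of }\sum_{k\in\Z\setminus\{0,l\}}f_k(w+l-k),\qquad|w|\le\tfrac12 .
\]
If $p$ is a nonzero integer and $|w|\le\frac12$, then $|w+p|\ge|p|/2$. Since $j2^{j+1}\le4^j$ for $j\ge1$, we get $|\partial_wf_k(w+p)|\le p^{-2}\norm{f_k}_*$. Cauchy's estimates and the inequality $(l/k)^{\pm1}\le1+|l-k|$ then give
\begin{equation}\label{bl}
\norm{b_l[f]}_*\le C\sum_{k\in\N}\frac{\norm{f_k}_*}{(1+|l-k|)^2}\le Cl^{-s}|f|_s\qquad(s=\pm1).
\end{equation}
Define
\[
Q(f,g)_l=-\frac1{4lw}\Big(f_lg_l+P_-\big(b_l[f]g_l+b_l[g]f_l\big)\Big),\qquad
\langle f,g\rangle=\sum_{l\in\N}\big[b_l[f]g_l\big]_{-2}.
\]
The map $Q$ is symmetric, and \eqref{bl} implies
\begin{equation}\label{bil}
|Q(f,g)|_s\le C|f|_s|g|_{-1},\qquad|\langle f,g\rangle|\le C|f|_s|g|_{-s}\qquad(s=\pm1).
\end{equation}
By the implicit function theorem, for $|I|_1$ small the equation
\begin{equation}\label{fixed}
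f=I/w+y,\qquad y=Q(f,f),
\end{equation}
has a unique small solution $f\in Y_1$. It is analytic in $I$ and satisfies $|f|_1+|y|_1\le C|I|_1$. Set $G(I)=\langle f,y\rangle$, which is $O(|I|_1^3)$.

\medskip
{\sc Step 2: A formula for $H$.} Let $u$ be finite-gap, and so small that all $\mathfrak h_l\le\frac18$. Let $f_l$ be the principal part of $E(l+w)$ in the annulus $\frac18<|w|<1$. For $j,l\in\N$,
\[
[f_l]_{-j}=\frac1{2\pi i}\oint E(l+w)w^{j-1}dw=-\frac1{2\pi ij}\oint(\kappa-l)^j\,dE.
\]
Shrink the last contour onto $g_l$ and use Theorem \ref{comb}(b). The coefficient vanishes for even $j$, equals $I_l$ for $j=1$, and is at most $8^{1-j}I_l$ in modulus. Thus $f=I/w+y$, where $y_l$ contains only the powers $w^{-3},w^{-5},\dots$, and $|f|_1\le C|I|_1$. As $E$ is even, its principal part at $-l$ is $-f_l$. By Liouville's theorem,
\begin{equation}\label{partial}
E(\kappa)=\kappa^2+\sum_{l\ne0}f_l(\kappa-l).
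\end{equation}

By Theorem \ref{comb}(a), the boundary values $E(l\pm0+i\tau)$ are even in $\tau$. Hence $E(l+w)-E(l-w)$ only changes sign when $w$ crosses the slit. Its square is continuous across the slit, and so is holomorphic in $|w|<1$. By \eqref{partial} this means that $(2lw+b_l[f]+f_l)^2$ has no principal part, that is,
\[
4lw\,y_l+f_l^2+2P_-(b_l[f]f_l)=0.
\]
So $f$ is the small solution of \eqref{fixed}. The coefficient of $w^{-2}$ in this identity gives
\[
4l\,[y_l]_{-3}=-I_l^2-2\big[b_l[f]y_l\big]_{-2}.
\]
The coefficient of $\kappa^{-4}$ in \eqref{partial} is $2\sum_{l\in\N}(l^3I_l+3l[y_l]_{-3})$. Comparing with Theorem \ref{comb}(c), we find
\[
\frac{H}{18\pi}=\sum_{l\in\N}\Big(l^3I_l-\frac34I_l^2\Big)-\frac32G(I)
\]
for all small, finitely supported $I\ge0$. Differentiating gives $R_n=9n\,\partial_{I_n}G(I)$. By density this holds for all $\norm u\le r_0$.

\medskip
{\sc Step 3: The Hessian of $G$.} Denote derivatives in the directions $\xi,\zeta$ by subscripts. From \eqref{fixed},
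\[
f_\xi=\xi/w+y_\xi,\qquad y_\xi=2Q(f,f_\xi),\qquad f_{\xi\zeta}=y_{\xi\zeta}=2Q(f_\xi,f_\zeta)+2Q(f,f_{\xi\zeta}).
\]
Since $|f|_1$ is small, \eqref{bil} gives in turn
\[
|f_\xi|_{-1}\le C|\xi|_{-1},\qquad|y_\xi|_1\le C|I|_1|\xi|_{-1},\qquad|f_{\xi\zeta}|_{-1}\le C|\xi|_{-1}|\zeta|_{-1}.
\]
Therefore
\[
|G_{\xi\zeta}|=\big|\langle f_{\xi\zeta},y\rangle+\langle f_\xi,y_\zeta\rangle+\langle f_\zeta,y_\xi\rangle+\langle f,y_{\xi\zeta}\rangle\big|\le C|I|_1|\xi|_{-1}|\zeta|_{-1}.
\]
Let $\xi$ be the $n$-th unit vector, so that $|\xi|_{-1}=1/n$, and let $\zeta=I(u)-I(u')$. On the segment from $I(u')$ to $I(u)$ we have $|I|_1\le Cr^2$. Hence
\[
|R_n(u)-R_n(u')|\le Cr^2\sum_{k\in\N}k^{-2}\big||\Phi_k(u)|^2-|\Phi_k(u')|^2\big|\le Cr^3\norm{\Phi(u)-\Phi(u')}_{-2},
\]
and \eqref{Blip} with $s=-2$ concludes the proof.
\end{proof}

We will use the theorem in the form
\begin{equation}\label{D}
\omega_n(u)=n^3-\frac{|u_n|^2+D_n(u)}{6n},\qquad D_n=2\Re(\overline{u_n}B_n)+|B_n|^2+R_n.
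\end{equation}
In particular, for $\norm u,\norm{u'}\le r\le r_0$,
\begin{equation}\label{Dlip}
|D_n(u)|\le Cr^3,\qquad|D_n(u)-D_n(u')|\le Cr^2\norm{u-u'}.
\end{equation}

\section{Dynamics of the high modes}\label{sec:high}

This section proves that the high modes of \eqref{Ut} obey a Gaussian tail bound in the uniform norm, with constants independent of time.

\begin{theorem}\label{tail}
Assume \eqref{B}. For every $\gamma>0$ and every finite set $F_0\subset\N$, there is a finite set $F\supset F_0$ with the following property. For all $\eps>0$, $t\in\R$, $0<r\le r_0/2$ and $\tau\ge1$, the datum $u=\eps X$ satisfies
\[
\P\Big(\norm u\le r,\ \ \norm{(1-\Pi_F)U_tu}_{L^\infty}>\gamma(r+\eps\tau)\Big)\le e^{-\tau^2}.
\]
\end{theorem}

\subsection{Freezing the phases}

The following conditioning is constructed in Appendix \ref{app:two}.

\begin{lemma}[Two-point conditioning]\label{two}
Let $g$ be a multiple of a standard complex Gaussian, and let $\alpha\in\R$. With additional independent randomness one can construct a random set $P=\{g,g'\}$ such that, with $\rho=\max(|g|,|g'|)$,
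\[
\E\big[ge^{-i\alpha|g|^2}\,\big|\,P\big]=0,\qquad\rho\le\sqrt2\,|g|,\qquad|\alpha|\,\rho\,|g-g'|\le4\pi.
\]
\end{lemma}

The next lemma is deterministic. It shows that, on a block of comparable modes, moving within these pairs hardly changes the phases $tD_n/6n$.

\begin{lemma}\label{freeze}
Let $L,N\ge1$, $\sigma>0$ and $t\in\R$. Let $\rho$ be a nonnegative sequence with $\norm\rho\le r\le r_0$. Let $A\subset\N\cap[N,\infty)$ satisfy $|A|\le LN$ and $\sigma\le\rho_n\le L\sigma$ for $n\in A$. Suppose that $u$ and $u'$ agree outside $A$, and that for all $n$
\[
|u_n|,|u_n'|\le\rho_n,\qquad|t|\,\rho_n|u_n-u'_n|\le24\pi n.
\]
Then
\[
\sum_{n\in A}\frac{|t|\rho_n}{n}\,|D_n(u)-D_n(u')|\le CL^2N^{-1/2}r^2.
\]
\end{lemma}

\begin{proof}
Put $d=u-u'$. Since $|t||d_n|/n\le24\pi/\sigma$ on $A$, we have
\begin{equation}\label{d}
|t|\norm d_{-1}\le C(LN)^{1/2}\sigma^{-1},\qquad|t|\norm d_{-2}\le CN^{-1/2}\sigma^{-1}.
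\end{equation}
The sequence $p_n=2\rho_n+|B_n(u)|+|B_n(u')|$ has $\norm p\le Cr$, and by \eqref{D}
\[
|D_n(u)-D_n(u')|\le2|d_n||B_n(u)|+p_n|B_n(u)-B_n(u')|+|R_n(u)-R_n(u')|.
\]
The first term contributes at most $C\sum_{n\ge N}|B_n(u)|\le CN^{-1/2}r^2$ to the sum. By Cauchy--Schwarz, \eqref{Blip} with $s=-1$, and \eqref{d}, the second contributes at most
\[
C\,\frac{L\sigma}N\,r^2\,|t|\norm d_{-1}\le CL^{3/2}N^{-1/2}r^2.
\]
Finally $\sum_{n\in A}\rho_n/n\le L^2\sigma$. By Theorem \ref{freq} and \eqref{d}, the third term contributes at most $CL^2N^{-1/2}r^3$.
\end{proof}

\subsection{Exponential moments}

\begin{prop}\label{moment}
Let $u=\eps X$ and $M\ge2$, and let $T\subset\N\cap[M,\infty)$ satisfy $|T|\le M^5$. Given $t\in\R$ and complex numbers $|\alpha_n|\le1$, put $Z=\Re\sum_{n\in T}\alpha_ne^{it\omega_n(u)}u_n$. Then, for $\theta\in\R$ and $0<r\le r_0/2$,
\[
\E\big[\mathbf 1_{\norm u\le r}\,e^{\theta Z}\big]\le\exp\Big(C\theta^2\eps^2\sum_{n\in T}c_n^2+C|\theta|\,rM^{-1/4}\Big).
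\]
\end{prop}

\begin{proof}
Apply Lemma \ref{two} independently to each $u_n$, $n\in\N$, with $\alpha=t/6n$. This gives sets $P_n$ and numbers $\rho_n$. Let $\mathcal G$ be the $\sigma$-algebra generated by all the $P_n$. Conditionally on $\mathcal G$, the $u_n$ are independent and the variables
\[
\xi_n=u_ne^{-it|u_n|^2/6n}
\]
have mean zero. The event $\{\norm u\le r\}$ is contained in $\{\norm\rho\le2r\}\in\mathcal G$. We work on the latter event, conditionally on $\mathcal G$.

The modes with $\rho_n\le2rM^{-6}$ contribute at most $2r/M$ to $|Z|$. Put $L=M^{1/8}$, and sort the other modes of $T$ according to
\begin{itemize}
\item which interval $(2rL^{-i-1},2rL^{-i}]$, $0\le i<48$, contains $\rho_n$;
\item which of the intervals $[ML^j,ML^{j+1})$, $0\le j<32$, and $[M^5,\infty)$ contains $n$.
\end{itemize}
This gives $K=48\cdot33$ classes $A$, possibly empty, which are determined by $\mathcal G$. Each satisfies the hypotheses on $A$ in Lemma \ref{freeze}, where $N\ge M$ is the left endpoint of the second interval.

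Fix a class $A$, and let $Z_A$ be the corresponding part of $Z$. Condition further on $(u_n)_{n\notin A}$. Fix a point $u'_n\in P_n$ for each $n\in A$, depending only on $P_n$, and put $u'_n=u_n$ for $n\notin A$. By \eqref{D} and Lemma \ref{freeze},
\[
\Big|Z_A-\sum_{n\in A}\Re\big(\alpha_ne^{itn^3-itD_n(u')/6n}\,\xi_n\big)\Big|\le CL^2M^{-1/2}r^2\le CrM^{-1/4}.
\]
Under our conditioning $u'$ is deterministic. So the terms of the sum are independent and centered, and the $n$-th is bounded by $\rho_n$. A centered real variable $\xi$ with $|\xi|\le\rho$ satisfies $\E e^{\theta\xi}\le\cosh(\theta\rho)$. Hence
\[
\E\big[e^{K\theta Z_A}\,\big|\,\mathcal G\big]\le e^{C|\theta|rM^{-1/4}}\prod_{n\in T}\cosh(K\theta\rho_n).
\]
By convexity, $e^{\theta\sum_AZ_A}\le K^{-1}\sum_Ae^{K\theta Z_A}$. So $\E[e^{\theta Z}\,|\,\mathcal G]$ obeys the same bound with a larger $C$. It remains to take expectations. The $\rho_n$ are independent, $\rho_n\le\sqrt2\,\eps c_n|\eta_n|$, and
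\[
\E\cosh(s|\eta_n|)=\sum_{j\ge0}\frac{j!}{(2j)!}s^{2j}\le e^{s^2/2}.\qedhere
\]
\end{proof}

\subsection{Control of the uniform norm}

Hypothesis \eqref{B} enters through the following decomposition, proved in Appendix \ref{app:dec}. Let $M_j=2^{2^j}$.

\begin{lemma}\label{dec}
Assume \eqref{B}. There are disjoint sets $T_j\subset\N\cap[M_j,\infty)$, $j\ge2$, whose union has finite complement in $\N$, and probability measures $\nu_j$ on $\T$, such that
\[
|T_j|\le M_j^5,\qquad\nu_j\le M_j^5\,\frac{dx}{2\pi},\qquad\Big|\int_\T e^{inx}d\nu_j\Big|\ge\frac12\quad(n\in T_j).
\]
Moreover, the numbers $\sigma_j=(\sum_{n\in T_j}c_n^2)^{1/2}$ satisfy $\sum_j2^{j/2}\sigma_j<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tail}]
For $n\in T_j$ let $m_n=\int e^{inx}d\nu_j$, and put
\[
Z_j(x)=2\Re\sum_{n\in T_j}m_n^{-1}e^{it\omega_n(u)}u_ne^{inx}.
\]
Then $\Pi_{T_j}U_tu(x)=\int Z_j(x+y)\,d\nu_j(y)$. For $\theta>0$, Jensen's inequality gives
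\[
\exp\big(\theta\norm{\Pi_{T_j}U_tu}_{L^\infty}\big)\le M_j^5\int_\T\big(e^{\theta Z_j(y)}+e^{-\theta Z_j(y)}\big)\frac{dy}{2\pi}.
\]
Applying Proposition \ref{moment} to $Z_j(y)/4$ for each $y$, we get
\[
\E\Big[\mathbf 1_{\norm u\le r}\exp\big(\theta\norm{\Pi_{T_j}U_tu}_{L^\infty}\big)\Big]\le2M_j^5\exp\big(C\theta^2\eps^2\sigma_j^2+C\theta rM_j^{-1/4}\big).
\]
Use Markov's inequality and optimize in $\theta$. Since $\log M_j\le2^j$ and $\tau\ge1$, we obtain, with a larger $C$,
\[
\P\Big(\norm u\le r,\ \ \norm{\Pi_{T_j}U_tu}_{L^\infty}>CrM_j^{-1/4}+C\eps\tau\,2^{j/2}\sigma_j\Big)\le M_j^{-1}e^{-\tau^2}.
\]
Choose $j_0\ge2$ such that $F_0\subset[1,M_{j_0})$ and $C\sum_{j\ge j_0}(M_j^{-1/4}+2^{j/2}\sigma_j)\le\gamma$. Let $F=\N\setminus\bigcup_{j\ge j_0}T_j$, and sum over $j\ge j_0$.
\end{proof}

\section{Large deviations principle}

In this section $u=\eps X$, \eqref{range} holds, and $\beta=a^2/\eps^2\to\infty$. We assume \eqref{B} unless otherwise stated.

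\paragraph{Preliminary results.} By Billard's theorem \cite[Chapter 5]{Kahane}, \eqref{B} implies that $X$ is almost surely continuous. The Airy flow $W_t=e^{-t\partial_x^3}$ preserves the law of $X$, and $S_tv-W_tv\in H^{s}$ for all $v\in L^2$ and $s<1$ by \cite{ET}. So, for each $t$, $u^\eps(t)$ is a random element of $C(\T)$.

By Cauchy--Schwarz, $\sum_{k>N}|h_k|\le\J(h)^{1/2}(\sum_{k>N}c_k^2)^{1/2}$. Hence the sets $\{\J\le b\}$ are compact in $\FL$ and in $C(\T)$. By Jensen's inequality, $\E e^{\norm X^2/2\Sigma}\le\E e^{|\eta_1|^2/2}=2$, so
\begin{equation}\label{L2}
\P(\norm u>Ra)\le2e^{-R^2\beta/2\Sigma}\qquad(R>0).
\end{equation}

\begin{lemma}\label{reduction}
Let $\gamma,b>0$. There is a finite set $F\subset\N$, which may be taken to contain any given finite set, such that for small $\eps$
\[
\sup_{t\in\R}\P\big(\norm{u^\eps(t)-\Pi_FU_tu}_{L^\infty}>\gamma a\big)\le3e^{-b\beta}.
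\]
\end{lemma}

\begin{proof}
Take $R=\sqrt{2\Sigma b}$ in \eqref{L2}. If $\norm u\le Ra$, then \eqref{approx} gives $\norm{u^\eps(t)-U_tu}_{L^\infty}\le CR^2a^2\le\gamma a/2$ for small $\eps$. Now apply Theorem \ref{tail} with $r=Ra$, $\tau=\sqrt{b\beta}$, and $\gamma/(2R+2\sqrt b)$ in place of $\gamma$.
\end{proof}

\subsection{Upper bound}

We prove \eqref{upper}. Let $0<b<\inf_{\mathcal C}\J$. The compact set $\{\J\le b\}$ is at distance greater than some $\gamma>0$ from $\mathcal C$. Take $F$ from Lemma \ref{reduction}. If $a^{-1}u^\eps(t)\in\mathcal C$, then either the event in that lemma occurs, or
\[
b<\J(a^{-1}\Pi_FU_tu)\le\beta^{-1}\sum_{k\in F}|\eta_k|^2.
\]
The sum on the right does not depend on $t$, and it exceeds $b\beta$ with probability $e^{-(b+o(1))\beta}$. Letting $b\uparrow\inf_{\mathcal C}\J$ gives \eqref{upper}.\qed

\subsection{Lower bound}

We prove \eqref{lower}. Let $h\in\mathcal O$ with $\J(h)<\infty$. Let $\gamma\in(0,1)$ be so small that $\mathcal O$ contains the ball of radius $2\gamma$ around $h$. Take $F$ from Lemma \ref{reduction} with $b=\J(h)+2$, large enough that $\norm{h-\Pi_Fh}_{L^\infty}<\gamma$ and that $c$ does not vanish identically on $F$. Delete from $F$ the indices with $c_k=0$; this changes neither $\Pi_Fh$ nor $\Pi_FU_tu$. The set
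\[
\mathcal V=\big\{g\in\C^F:\ \norm{g-h}_{L^\infty}<\gamma,\ \ \J(g)<\J(h)+\gamma\big\}
\]
is open and nonempty. We claim that, for some $c_*>0$ and all small $\eps$,
\begin{equation}\label{claim}
\inf_{t\in\R}\P\big(a^{-1}\Pi_FU_tu\in\mathcal V\big)\ge c_*e^{-(\J(h)+\gamma)\beta}.
\end{equation}
Together with Lemma \ref{reduction}, this gives $\P(a^{-1}u^\eps(t)\in\mathcal O)\ge c_*e^{-(\J(h)+\gamma)\beta}-3e^{-b\beta}$ for all $t$, and \eqref{lower} follows.

To prove \eqref{claim}, choose a closed cube $\mathcal Q\subset(0,\infty)^F$ and a nonempty open set $\Theta\subset\T^F$ such that $(\sqrt{s_k}e^{i\psi_k})_{k\in F}\in\mathcal V$ for all $s\in\mathcal Q$ and $\psi\in\Theta$. Condition on $(1-\Pi_F)u$, and assume that its $L^2$ norm is at most $a$. By \eqref{L2} this has probability at least $1/2$. For $k\in F$ write $u_k=a\sqrt{s_k}e^{i\phi_k}$. By \eqref{D}, the $k$-th coefficient of $a^{-1}U_tu$ is $\sqrt{s_k}e^{i\psi_k}$, where
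\[
\psi_k=\phi_k+tk^3-\frac{ta^2}{6k}s_k',\qquad s'_k=s_k+a^{-2}D_k(u).
\]
The map $\Xi:(s,\phi)\mapsto(s',\phi)$ on $\mathcal Q\times\T^F$ does not depend on $t$. By \eqref{Dlip}, $s'-s$ and its derivatives in $s$ are $O(a)$, uniformly in $\phi$ and in the conditioning. So for small $\eps$ the Jacobian of $\Xi$ is at most $2$. By the contraction principle, the image of $\Xi$ contains $\mathcal Q'\times\T^F$, where $\mathcal Q'$ is the concentric cube with half the side.

For fixed $s'$, the map $\phi\mapsto\psi$ is a translation of $\T^F$. Hence, whatever the value of $t$, the set $\{(s',\phi)\in\mathcal Q'\times\T^F:\psi\in\Theta\}$ has measure $|\mathcal Q'||\Theta|$. Its preimage under $\Xi$ has measure at least $\frac12|\mathcal Q'||\Theta|$. On $\mathcal Q\times\T^F$ the density of $(s,\phi)$ is
\[
\prod_{k\in F}\frac\beta{2\pi c_k^2}\,e^{-\beta s_k/c_k^2}\ge e^{-(\J(h)+\gamma)\beta}
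\]
for small $\eps$. This proves \eqref{claim} with $c_*=\frac14|\mathcal Q'||\Theta|$, and completes the proof of Theorem \ref{profile}.\qed

\subsection{Extreme waves and dispersive focusing}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{B}. If $h(y)\ge1$ and $\J(h)<\infty$, then
\[
1\le2\sum_{k\in\N}|h_k|\le2\sqrt{\Sigma\,\J(h)}.
\]
So $\J(h)\ge1/4\Sigma$, with equality exactly when $h=h^*(\cdot-y)$. By scaling, the infimum of $\J$ on the open set $\{\max h>1\}$ is also $1/4\Sigma$. Now \eqref{ldp} follows from Theorem \ref{profile}.

Conversely, $\{\sup X<\infty\}$ is a tail event. If it has probability one, then so does $\{\inf X>-\infty\}$ by symmetry, and \eqref{B} holds. Hence if \eqref{B} fails, the probability in \eqref{ldp} equals $1$ at $t=0$, and \eqref{ldp} is false.
\end{proof}

\begin{proof}[Proof of Corollary \ref{focusing}]
The set of $h$ with $\max h\ge1$ and $\min_y\norm{h-h^*(\cdot-y)}_{L^\infty}\ge\gamma$ is closed, and $\J>1/4\Sigma$ on it. Since $\J$ has compact sublevel sets, its infimum on this set exceeds $1/4\Sigma$. Compare \eqref{upper} with \eqref{ldp}.
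\end{proof}

\subsection{The supremum over time}

\begin{proof}[Proof of Theorem \ref{alltimes}]
Suppose that $\sum c_k<\infty$. Then \eqref{B} holds, and the lower bound follows from Theorem \ref{main}. For the upper bound we use the $\FL$ norm, as in \cite{GGKS,LW,BG}. If $\norm u\le Ra$, then \eqref{approx} gives
\[
\sup_{t,x}u^\eps(t,x)\le2\eps\sum_{k\in\N}c_k|\eta_k|+CR^2a^2.
\]
The sum has finite mean. By Gaussian concentration, it exceeds its mean by $s$ with probability at most $e^{-s^2/\Sigma}$. We conclude by \eqref{L2} with $R=1$.

Now suppose that $\sum c_k=\infty$; we do not assume \eqref{B}. Let $\mathcal Z=\{k\in\N:c_k>0\}$, and let $m\ne0$ be a finitely supported integer sequence on $\mathcal Z$. The function $\sum m_k\omega_k$ is analytic on $\Pi_{\mathcal Z}L^2$, and it is not constant, by \eqref{D} and \eqref{Dlip}. So at each of its zeros some partial derivative of finite order in the variables $\Re u_k,\Im u_k$, $k\in\mathcal Z$, is nonzero. Its zero set is thus covered by countably many sets $\{g=0,\ \partial g\ne0\}$, with $g$ analytic and $\partial$ a coordinate derivative. Each of these has probability zero by Fubini's theorem.

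Hence the frequencies $(\omega_k(u))_{k\in\mathcal Z}$ are almost surely rationally independent. By positivity of the Fej\'er kernel and Kronecker's theorem, for every $N$,
\[
\sup_{t,x}U_tu\ \ge\ \sup_t\,2\sum_{k=1}^N\Big(1-\frac kN\Big)\Re\big(e^{it\omega_k(u)}u_k\big)=2\sum_{k=1}^N\Big(1-\frac kN\Big)|u_k|.
\]
The right-hand side tends to infinity almost surely. Finally, $\sup_t\norm{S_tu-U_tu}_1<\infty$ by \eqref{identity} and Theorem \ref{birkhoff}(a).
\end{proof}

\section{Thresholds of order one}

We prove Theorem \ref{critical}. We use the classical large deviations principle for Gaussian measures on separable Banach spaces \cite[Section 3.4]{DS}. It says that $\eps X$ satisfies the LDP with speed $\eps^{-2}$ and rate $\J$, in $C(\T)$ under \eqref{B}, and in $\FL$ if $\sum c_k<\infty$.

\subsection{Failure of the Gaussian rate}

Fix $t$. By \eqref{D} and \eqref{Dlip}, $|\omega_n(v)-n^3|\le C\norm v^2/n$ for small $v$. Together with \eqref{identity} and Lemma \ref{smoothing}, this gives
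\begin{equation}\label{taylor}
\norm{S_tv-W_tv-N_t(v)}_1\le C_t\norm v^3,\qquad N_t(v)=W_tB^{(2)}(v)-B^{(2)}(W_tv),
\end{equation}
where $B^{(2)}:L^2\to H^1$ is the quadratic Taylor term of $B$. Inserting \eqref{taylor} into Duhamel's formula for each Fourier coefficient shows that
\[
N_t(v)=-\frac12\int_0^tW_{t-\tau}\partial_x(W_\tau v)^2d\tau.
\]
Since $(j+k)^3-j^3-k^3=3jk(j+k)$, we obtain
\[
q(t):=N_t(W_{-t}h^*)\big|_{x=0}=\frac16\sum_{\substack{j,k\ne0\\ j+k\ne0}}\frac{h^*_jh^*_k}{jk}\Big(1-\cos\big(3jk(j+k)t\big)\Big).
\]
The series converges absolutely, and $\sum_{k\ne0}h_k^*/k=0$. So the mean value of $q$ over $\R$ is $\frac16\sum_{k\ne0}(h_k^*/k)^2>0$. Choose $t_*$ with $q_*=q(t_*)>0$, and let $\mu=\lambda-q_*\lambda^2/2$.

For small $\lambda$ we have $\mu+q_*\mu^2=\lambda+q_*\lambda^2/2+O(\lambda^3)$. By \eqref{taylor} and the continuity of $N_{t_*}$, there is then $\gamma>0$ such that $\sup_xS_{t_*}v>\lambda$ whenever $W_{t_*}v$ is within $\gamma$ of $\mu h^*$ in $C(\T)$. As $W_{t_*}X$ has the law of $X$, the lower limit in (i) is at least
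\[
-\J(\mu h^*)=-\frac{\mu^2}{4\Sigma}>-\frac{\lambda^2}{4\Sigma}.
\]
This proves (i).\qed

\subsection{The nonlinear rate}

By Theorem \ref{birkhoff}(a), the maps $\Phi$ and $\Phi^{-1}=\mathrm{Id}-B\circ\Phi^{-1}$ are analytic on $\FL$. For $\theta\in\T^\N$ let
\[
\Psi_\theta v=\Phi^{-1}\big((e^{i\theta_k}\Phi_k(v))_k\big).
\]
Then $\mathrm{Iso}(v)=\{\Psi_\theta v:\theta\in\T^\N\}$ and $S_tv=\Psi_{t\omega(v)}v$. The map $(\theta,v)\mapsto\Psi_\theta v$ is continuous from $\T^\N\times\FL$ to $\FL$, where $\T^\N$ is compact in the product topology. Each $\Psi_\theta$ is an analytic diffeomorphism of $\FL$, and so is each $S_t$, by Theorem \ref{birkhoff}(c).

Let $f_\eps(t)=-\eps^2\log\P(\sup_xu^\eps(t,x)\ge\lambda)$. It suffices to prove that
\begin{equation}\label{seq}
f_{\eps_j}(t_j)\to J_{\bar t}(\lambda)<\infty\qquad\text{whenever }\eps_j\to0\text{ and }t_j\to\bar t\in\R\cup\{\infty\},
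\end{equation}
where $t_j\to\infty$ means $|t_j|\to\infty$. Indeed, \eqref{seq} first gives pointwise convergence. Taking $\eps_j\to0$ fast enough, it then gives $J_{t_j}(\lambda)\to J_{\bar t}(\lambda)$. Uniform convergence follows by compactness of $\R\cup\{\infty\}$.

\medskip
{\sc Upper bound on the probability.} If $\bar t=\infty$, apply the Gaussian LDP to the closed set $\{v:\max_{\theta,x}\Psi_\theta v\ge\lambda\}$. If $\bar t\in\R$, apply it to the closed sets $\{v:\max_{|t-\bar t|\le\gamma}\max_xS_tv\ge\lambda\}$. As $\gamma\to0$, the infimum of $\J$ on these sets tends to $J_{\bar t}(\lambda)$, since $\J$ has compact sublevel sets.

\medskip
{\sc Lower bound on the probability.} Let $\Psi$ be one of the maps $S_t$ or $\Psi_\theta$, and let $x_0\in\T$. The functional $v\mapsto\Psi v(x_0)$ is onto $\R$ and has no critical point, because $\Psi$ is a diffeomorphism. Trigonometric polynomials are dense in $\FL$, and they have finite $\J$ since all $c_k>0$. It follows that $J_{\bar t}(\lambda)<\infty$, and that the functional can always be increased by adding a small multiple of a trigonometric polynomial.

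Let $b>J_{\bar t}(\lambda)$. Perturbing a near-minimizer in this way and truncating it, we find a trigonometric polynomial $h$ with $\J(h)<b$ and $\Psi h(x_0)>\lambda$ for some $x_0$. Here $\Psi=S_{\bar t}$ if $\bar t\in\R$, and $\Psi=\Psi_\theta$ for some $\theta$ if $\bar t=\infty$. If $\bar t\in\R$, then $S_tv(x_0)>\lambda$ for $(t,v)$ near $(\bar t,h)$, and the Gaussian LDP gives $\limsup f_{\eps_j}(t_j)\le b$.

Let $\bar t=\infty$. By continuity there are $N\ge\deg h$ and a nonempty open set $\Theta\subset\T^N$ such that $\Psi_{\theta'}v(x_0)>\lambda$ whenever $v$ is near $h$ in $\FL$ and $(\theta'_k)_{k\le N}\in\Theta$. Put $\vec\omega=(\omega_1,\dots,\omega_N)$. The function $\det(\partial\omega_k/\partial\Re v_l)_{k,l\le N}$ is real analytic on $\C^N$. By \eqref{D} and \eqref{Dlip}, it is nonzero at small positive multiples of $(1,\dots,1)$. Moving $h$ slightly in $\C^N$, we may assume that it is nonzero at $h$.

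Let $V\subset\C^N$ be a small ball around $h$, on which $\J<b$. By the inverse function theorem with parameters, for all sufficiently small $w\in\FL$ the map
\[
V\ni v\mapsto\big(\vec\omega(v+w),\Im v\big)\in\R^{2N}
\]
has uniformly bounded Jacobian, and its image contains a fixed cube. For large $|t|$, the condition $t\vec\omega\in\Theta$ modulo $2\pi$ holds on a proportion of this cube that is bounded below. So $S_t(v+w)(x_0)>\lambda$ on a subset of $V$ whose measure is bounded below, independently of $t$ and $w$.

Now let $v$ consist of the first $N$ modes of $\eps X$, and $w$ of the others. They are independent, $w$ is small in $\FL$ with probability tending to one, and the density of $v$ on $V$ is at least $e^{-b/\eps^2}$ for small $\eps$. Hence $\limsup f_{\eps_j}(t_j)\le b$ in this case too. This proves \eqref{seq}, and with it (ii).\qed

\appendix
\section{Technical results}

\subsection{Proof of Lemma \ref{two}}\label{app:two}

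If $\alpha=0$ or $g\equiv0$, take $g'=-g$. Otherwise rescale $g$ so that $|\alpha|=\pi$. Write $g=\sqrt se^{i\phi}$, where $\phi$ is uniform and $s$ is independent of $\phi$, with density $p(s)=\mu e^{-\mu s}$. Put
\[
m(s)=\sqrt s\,p(s),\qquad\chi(s)=\sum_{j\ge0}(-1)^jm(s+j),\qquad\text{so that}\quad\chi(s)+\chi(s+1)=m(s).
\]
The formula $\sqrt s=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-s\tau})\tau^{-3/2}d\tau$ gives
\[
\chi(s)=\frac{p(s)}{2\sqrt\pi}\int_0^\infty\Big(\frac1{1+e^{-\mu}}-\frac{e^{-s\tau}}{1+e^{-\mu-\tau}}\Big)\frac{d\tau}{\tau^{3/2}}.
\]
For $s\ge1$ the integrand is nonnegative, so $\chi(s)\ge0$. Given $g$, choose $g'$ among the following mutually exclusive options:
\begin{itemize}
\item if $s\ge1$, then $g'=\sqrt{s+1}\,e^{i\phi}$ with probability $\chi(s+1)/m(s)$;
\item if $s\ge2$, then $g'=\sqrt{s-1}\,e^{i\phi}$ with the remaining probability $\chi(s)/m(s)$;
\item in all other cases, which only occur for $s<2$, $g'=-g$.
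\end{itemize}

Suppose that $P=\{v,-v\}$. By rotation invariance the two points are equally likely, so the conditional mean vanishes. Also $\rho=|g|$ and $\pi\rho|g-g'|=2\pi s\le4\pi$.

Otherwise $P=\{\sqrt se^{i\phi},\sqrt{s+1}e^{i\phi}\}$ for some $s\ge1$. This pair arises from its inner point with density $\chi(s+1)/\sqrt s$, and from its outer point with density $\chi(s+1)/\sqrt{s+1}$. So the conditional probabilities of the two points are inversely proportional to their moduli. The two values of $ge^{-i\alpha|g|^2}$ point in opposite directions, and the conditional mean again vanishes. Finally $\sqrt{s+1}\le\sqrt{2s}$ and $\pi\sqrt{s+1}(\sqrt{s+1}-\sqrt s)\le\pi$.\qed

\subsection{Proof of Lemma \ref{dec}}\label{app:dec}

We average over small balls of the canonical distance, a standard device in the theory of random Fourier series \cite{MP}. This distance is translation invariant, and
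\[
d(x,0)^2=\E|X(x)-X(0)|^2=4\sum_{n\in\N}c_n^2(1-\cos nx).
\]
Let $\mathcal N(e)$ be the least number of $d$-balls of radius $e$ that cover $\T$. Since $X$ is stationary and almost surely continuous, Fernique's theorem \cite{Fernique,MP} gives $\int_0^\infty\sqrt{\log\mathcal N(e)}\,de<\infty$. Equivalently, there are $e_j>0$ with $\mathcal N(e_j)\le M_j$ and $\sum_j2^{j/2}e_j<\infty$.

Cover $\T$ by $M_j$ balls of radius $e_j$, and also by $8M_j$ arcs of length $\pi/(4M_j)$. Some ball meets some arc in a set of normalized measure at least $1/(8M_j^2)$. Translate this set so that it contains $0$, and let $\mu_j$ be the uniform probability measure on it. Then $\mu_j\le8M_j^2\frac{dx}{2\pi}$, and $\mu_j$-almost every $x$ satisfies $d(x,0)\le2e_j$ and $|x|\le\pi/(4M_j)$. Put
\[
\Gamma_j=\Big\{n\in\N:\ \int_\T\cos nx\,d\mu_j\ge\frac12\Big\}.
\]
This set contains all $n\le M_j$. By Parseval's identity, $|\Gamma_j|\le16M_j^2$. Moreover
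\[
2\sum_{n\notin\Gamma_j}c_n^2\le\int_\T d(x,0)^2\,d\mu_j\le4e_j^2.
\]
For $j\ge2$ let $T_j=\Gamma_{j+1}\setminus(\Gamma_2\cup\dots\cup\Gamma_j)$ and $\nu_j=\mu_{j+1}$. The $T_j$ partition $\N\setminus\Gamma_2$, and $\sigma_j\le\sqrt2\,e_j$. Since $16M_{j+1}^2=16M_j^4\le M_j^5$, all the required properties hold.\qed

\end{document}
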